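# No directional order in the site-diluted two-dimensional classical and quantum compass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations place the directional-ordering transition of the square-lattice compass model in the two-dimensional (2D) Ising class, but its fate in the presence of vacancies has been disputed. We prove that every vacancy concentration $p>0$ destroys the order, for classical spins and for spin 1/2. In the classical model the order parameter decays as a power of the lattice size $L$ at every temperature $T>0$, and the averaged susceptibility is $O(L)$. In the quantum model the order parameter tends to zero uniformly down to the ground state, and the averaged susceptibility is at most $L^{1+o(1)}$ at every $T>0$. Thus $T_c(p)=0$ in both cases, and the Ising growth $\chi\sim L^{7/4}$ occurs at no positive temperature.

## I. Introduction

The compass model [1] describes orbitals whose interaction depends on the bond direction. On the square lattice its Hamiltonian is

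$$
\mathcal H=-\sum_bJ_bB_b,\qquad 
B_{ij}=\begin{cases}\sigma^x_i\sigma^x_j& ij\text{ horizontal},\\ \sigma^z_i\sigma^z_j& ij\text{ vertical}.\end{cases}\tag{1}
$$

In the classical case $(\sigma^x,\sigma^z)=(\cos\varphi,\sin\varphi)$, and in the quantum case these are Pauli matrices. Site dilution means $J_{ij}=\eta_i\eta_j$, where the $\eta_i$ are independent and equal 0 with probability $p$ and 1 otherwise.

At $p=0$ the bond energy concentrates on one lattice direction at low temperature [2]. Wenzel and Janke [3] found 2D Ising exponents, with $T_c=0.1464(2)J$ for classical spins and $T_c=0.055(1)J$ for $\mathbf S=\boldsymbol\sigma/2$. Later estimates are $0.14621(2)J$ and $0.0585(3)J$ [4], and $0.0606(4)J$ for spin 1/2 [5]. Order has been proved for classical and large quantum spins (see Ref. [6] and references there).

One motive of Ref. [3] was the report of Tanaka and Ishihara [7] that the order survives dilution, and survives it better for quantum spins. Wenzel and Janke later simulated a related plaquette model [8]. They argued from the random-field picture of Imry and Ma [9] that the classical compass model cannot order at any $p>0$, and suspected the same of the quantum model. Similar arguments exist for $J_1$–$J_2$ magnets [10]. We know of no proof for either compass model.

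The rounding theorems of Aizenman and Wehr [11] and their quantum version [12] do not settle the question. They control the observable conjugate to the disorder. For a vacancy this is the energy of its four bonds, which is even under a quarter turn, whereas the order parameter is odd. An Imry–Ma theorem for another broken lattice symmetry, that of the hard-core gas, was proved recently in Ref. [13].

Here we prove the conjecture of Ref. [8] and add bounds on the decay and on the susceptibility. We single out rare sites that carry only one bond, so that their occupation acts as a field of definite sign. We then show that these sites control all other bonds. The fluctuation argument follows Ref. [11] and the scale selection of Aizenman and Peled [14]. The susceptibility bound uses the idea of Schwartz and Soffer [15].

Section II collects the tools. Sections III and IV treat the classical and the quantum model, and Sec. V concludes.

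## II. Observables and Methods

### A. Observables

Let $\varepsilon_b=B_b$ on horizontal bonds and $\varepsilon_b=-B_b$ on vertical bonds. On a torus of $N=L^2$ sites define

$$
Y=\sum_bJ_b\varepsilon_b,\qquad D=\frac{|Y|}{N},\qquad 
\chi=\frac TN\,\partial_h\langle Y\rangle_{\mathcal H-hY}\Big|_{h=0}.\tag{2}
$$

For classical spins $\chi=\mathrm{Var}(Y)/N$, which bounds the quantity $N(\langle D^2\rangle-\langle D\rangle^2)$ measured in Ref. [3].

Thermal averages are written $\langle\cdot\rangle$ and disorder averages $[\cdot]$. Ground states are limits $T\to0$ in finite volume. Distances are in the maximum norm, $\Lambda_\ell(v)$ is the box of radius $\ell$ around $v$, and $\Lambda_\ell=\Lambda_\ell(0)$. We put $\nabla_if=f|_{\eta_i=1}-f|_{\eta_i=0}$. Unless stated otherwise, positive constants $C,c$ depend only on $p$ and $T$, and are uniform for $T$ in compact subsets of $(0,\infty)$.

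### B. Correlation inequalities

We allow arbitrary couplings $J_b\in[0,1]$. A system is *open* if it is a finite part of $\mathbb Z^2$, or a torus with a vacancy in every row and column. A torus fails to be open with probability at most $2L(1-p)^L$. On an open torus the signs of boundary couplings can be removed by spin flips, so periodic and annealed [2] boundary conditions are equivalent.

**Classical spins.** Put $u_i=\cos^2\varphi_i$. In an open system, or on any torus with annealed boundary conditions, summing over the signs of $\sigma^x$ and $\sigma^z$ leaves the weight

$$
\prod_{ij}w_{ij}(u_i,u_j)\prod_i\frac{du_i}{\sqrt{u_i(1-u_i)}},\qquad w_{ij}=\cosh\big(\beta J_{ij}\sqrt{y_{ij}}\big).\tag{3}
$$

Here $y_{ij}=u_iu_j$ on horizontal bonds and $y_{ij}=(1-u_i)(1-u_j)$ on vertical bonds. Given $u$, the $B_b$ are independent with means

$$
q_b=\sqrt{y_b}\,\tanh\big(\beta J_b\sqrt{y_b}\big).
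$$

Both $\ln w_{ij}$ and $q_b$ are smooth on $[0,1]^2$, and

$$
\partial_{u_i}\partial_{u_j}\ln w_{ij}=\tfrac12\beta J_{ij}\,\frac{dq_{ij}}{dy_{ij}}\ge0 .\tag{4}
$$

The right side is at least $c$ when $J_{ij}\ge1/2$. Hence $u$ is a Markov field obeying the FKG and Holley inequalities [16], as for absolute values in the XY model [17]. Raising the boundary values, or multiplying the weight by an increasing function, raises the law stochastically.

Two ordered laws have a monotone coupling. Writing $\delta f$ for the difference of the two means of $f$, we obtain

$$
|\delta f|\le\sum_v\|\partial_vf\|_\infty\,\delta u_v,\qquad 
\delta f\ge c\,\delta u_v\ \text{ if $f$ is increasing and }\partial_vf\ge c .\tag{5}
$$

**Quantum spins.** Write $J\succeq J'$ if $J_b\ge J'_b$ on horizontal bonds and $J_b\le J_b'$ on vertical bonds. On two copies of the system let $O_\pm=O\otimes1\pm1\otimes O$.

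We use Ginibre's construction in the form given by Benassi, Lees and Ueltschi [18]. At each site take the basis $|{++}\rangle\pm|{--}\rangle$, $|{-+}\rangle\pm|{+-}\rangle$. In it, $\sigma^x_+$, $\sigma^x_-$, $\sigma^z_+$ and $-\sigma^z_-$ have nonnegative entries, and $\sigma^x\otimes\sigma^x$ and $\sigma^z\otimes\sigma^z$ are diagonal. Since $(OO')_\pm=\frac12(O_+O'_\pm+O_-O'_\mp)$, the matrices

$$
(B_b)_+,\qquad(\varepsilon_b)_-,\qquad1\pm B_b\otimes B_b
$$

have nonnegative entries. So does $-\mathcal H_2=-\mathcal H\otimes1-1\otimes\mathcal H'$ when $J\succeq J'$. Expanding exponentials of $\mathcal H_2$ gives three facts.

* **(Q1)** $\langle B_b\rangle\ge0$, and $\langle\varepsilon_b\rangle$ is increasing for $\succeq$. The mean $\langle B_bB_c\rangle$ is increasing if both bonds are horizontal and decreasing if both are vertical.
* **(Q2)** Let $O(t)=e^{t\mathcal H}Oe^{-t\mathcal H}$ and $K_{bc}=\int_0^\beta\big(\langle\varepsilon_b(t)\varepsilon_c\rangle-\langle\varepsilon_b\rangle\langle\varepsilon_c\rangle\big)dt$. The integrand is nonnegative, and $Z^2K_{bc}$ is nondecreasing in every coupling.
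* **(Q3)** For horizontal $b$ put $x=\langle B_b\rangle$ and $g(t)=\langle B_b(t)B_b\rangle$, with primes for $J'\preceq J$. Then $|g(t)x'-xg'(t)|\le x-x'$ for $0\le t\le\beta$.

Fact (Q2) comes from $\mathrm{Tr}\,e^{-(\beta-t)\mathcal H_2}(\varepsilon_b)_-e^{-t\mathcal H_2}(\varepsilon_c)_-$ with $J'=J$. Fact (Q3) is a quantum form of an inequality of Lebowitz [19]. It is the statement

$$
\mathrm{Tr}\,e^{-(\beta-t)\mathcal H_2}(B_b)_-e^{-t\mathcal H_2}(1\pm B_b\otimes B_b)\ge0 .
$$

In an open system no nonempty product of distinct present bond operators is proportional to the identity. Consequently, if the present bonds split into families that commute with each other, the Gibbs state factorizes over these families.

### C. Boundary conditions

For a box $\Lambda$, the $+$ boundary condition replaces each outer neighbour by an Ising variable $\sigma^x=\pm1$, $\sigma^z=0$, which is summed over. The $-$ condition exchanges the roles of $x$ and $z$. Classically these conditions set $u=1$ and $u=0$ outside $\Lambda$. For quantum spins they retain only the horizontal, respectively vertical, bonds leaving $\Lambda$. Both give open systems.

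**Lemma 1.** *If an open system contains $\Lambda$ and its outer neighbours, then $\langle\varepsilon_b\rangle^-_\Lambda\le\langle\varepsilon_b\rangle\le\langle\varepsilon_b\rangle^+_\Lambda$ for $b$ in $\Lambda$. If $b,c$ are horizontal bonds in two such boxes at distance at least 3, then $\langle B_bB_c\rangle\le\langle B_b\rangle^+_\Lambda\langle B_c\rangle^+_{\Lambda'}$. For vertical bonds the same holds with $-$ in place of $+$.*

*Proof.* Classically, condition on $u$ outside the boxes and use monotonicity. For quantum spins, switch off every vertical bond that is not inside a box. By (Q1) this raises the horizontal correlations and $\langle\varepsilon_b\rangle$. The horizontal bonds not touching a box then factor out, which leaves the $+$ systems. The remaining bounds follow by exchanging $x$ and $z$. ∎

Define the boundary influence

$$
\Delta_b(\Lambda)=\langle\varepsilon_b\rangle^+_\Lambda-\langle\varepsilon_b\rangle^-_\Lambda\in[0,1],\qquad 
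m(\ell)=[J_b\Delta_b(\Lambda_\ell)]\quad\text{for }b=(0,e_1).
$$

By Lemma 1, $\Delta_b$ decreases as $\Lambda$ grows. A diagonal reflection shows that vertical bonds give the same $m(\ell)$.

This quantity controls the order parameter. Let $E_x=\sum J_bB_b$ over horizontal bonds and $e=[J_b\langle B_b\rangle^+_{\Lambda_\ell}]$. By Lemma 1 and the independence of distant boxes,

$$
[\langle E_x^2\rangle]/N^2\le e^2,\qquad[\langle E_x\rangle]/N\ge e-m(\ell),
$$

up to errors from nearby pairs of bonds and from tori that are not open. Up to the same errors, $[\langle(E_x/N-e)^2\rangle]\le2m(\ell)$. The vertical energy obeys this bound with the same $e$. For $\ell\le L/4$ and an absolute constant $C$ we therefore have

$$
[\langle D^2\rangle]\le8m(\ell)+C(\ell/L)^2+CL(1-p)^L .\tag{6}
$$

### D. Vacancies as a field

Call a site $i$ a *probe* if, for one choice of sign,

* $i+e_2$, $i-e_2$ and $i\pm e_1$ are vacant, and
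* $i\mp e_1$ and $i\mp2e_1$ are occupied.

The indicator $\pi_i$ of this event does not involve $\eta_i$. A probe has only one possible bond, $b_i=(i\mp e_1,i)$, and it is horizontal. Its coupling $s$ equals $\eta_i$, but we also use intermediate values. Put

$$
a_i(\Lambda)=\pi_i\int_0^1\Delta_{b_i}(\Lambda;s)\,ds,\qquad a(\ell)=[a_0(\Lambda_\ell)]\quad(\ell\ge3).
$$

The function $a(\ell)$ is nonincreasing. For $G_\Lambda=T\ln(Z^+_\Lambda/Z^-_\Lambda)$ we have $\pi_i\nabla_iG_\Lambda=a_i(\Lambda)\ge0$.

Let $I=\Lambda_n\cap3\mathbb Z^2$, $M=|I|$ and $A=\sum_{i\in I}a_i(\Lambda_{3n})$. For $n\ge3$ we have $n^2/9\le M\le n^2$. Monotonicity in the box and independence give

$$
[A]\ge Ma(5n),\qquad[A^2]\le CM+\sum_{\substack{i,j\in I\\|i-j|\ge12}}a(r_{ij})^2,\qquad r_{ij}=\tfrac13|i-j|-1,\tag{7}
$$

with $C$ absolute. Let $V(n)$ be the disorder average of $\max G_{\Lambda_{3n}}-\min G_{\Lambda_{3n}}$, where the extrema are taken over $\eta$ in $\Lambda_n$.

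**Lemma 2.** *Let $R>0$, $n>\max(3,R/p)$ and $\vartheta(R)=\frac1{16}e^{-R^2/(p(1-p))}$. If $\mathrm{Var}\,A\le\vartheta(R)[A]^2$, then $R\,a(5n)\le36\,V(n)/n$.*

*Proof.* The set of probes in $I$ is determined by $\eta$ off $3\mathbb Z^2$. For $0\le t\le R$ let $P_t$ be the law in which these probes are occupied with probability $1-p+t/n$, all else being unchanged. Then $\frac d{dt}[G_{\Lambda_{3n}}]_t=[A]_t/n$.

The second moment of $dP_t/dP_0$ is at most $e^{t^2/(p(1-p))}$. Chebyshev's inequality gives $P_0(A<[A]/2)\le4\vartheta$, so by Cauchy–Schwarz $P_t(A<[A]/2)\le1/2$. Thus $[A]_t\ge[A]/4$.

The laws $P_R$ and $P_0$ agree outside $\Lambda_n$. Hence $V(n)\ge[G]_R-[G]_0\ge R[A]/(4n)$, and Eq. (7) completes the proof. ∎

**Lemma 3.** *On the torus, $\sum_{j:\,|j-i|\ge3}[\pi_i\pi_j\nabla_i\nabla_j\ln Z]\le CL$.*

*Proof.* Put $f=\pi_i\nabla_i\ln Z$, so that $|f|\le\beta$, and $\xi_j=\pi_j(\eta_j-1+p)$. The $j$th term equals $[f\xi_j]/(p(1-p))$. The $\xi_j$ are bounded, centred, and independent at distances greater than 4. Their sum has variance $O(N)$, and Cauchy–Schwarz gives the claim. ∎

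Each term in Lemma 3 is a double integral of a truncated correlation of $B_{b_i}$ and $B_{b_j}$. It is nonnegative by (Q2), or by FKG for the weight (3).

## III. The classical compass model in 2D

**Theorem 1.** *For classical spins, $0<p<1$ and $T>0$, there are $C,\alpha>0$ such that*

$$
m(\ell)\le C\ell^{-\alpha},\qquad[\langle D^2\rangle]\le CL^{-\alpha/2},\qquad[\chi]\le CL .
$$

We first compare an arbitrary site with a probe. Let $Q=\Lambda_2$. Given $\eta$, define $\eta'$ by occupying all of $Q$ except $e_1$ and $\pm e_2$. The origin is then a probe, with $b_0=(-e_1,0)$.

**Lemma 4.** *Take a weight of the form (3) and multiply it by a positive increasing function of the variables outside $Q$. Let $\delta$ denote the resulting change of a mean in the environment $\eta$. Let $\delta'$ denote the change in $\eta'$, with coupling $s\in[1/2,1]$ on $b_0$. Then $\delta u_0\le C\,\delta'q_{b_0}$.*

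*Proof.* Let $\Gamma$ be the set of occupied outer neighbours of $Q$. In the environment $\eta$, the mean of $u_0$ equals $\nu(f\rho)/\nu(\rho)$. Here $\nu$ is the law of $u_\Gamma$ in $\eta'$, $f$ is the conditional mean of $u_0$ in $\eta$, and $\rho$ is the ratio of the two partition functions of $Q$ given $u_\Gamma$. The functions $f,\rho,1/\rho$ and their derivatives are bounded by $C$. By Eq. (5),

$$
\delta u_0\le C\sum_{v\in\Gamma}\delta'u_v .
$$

Now work in $\eta'$. Let $y\in Q$ have a neighbour $v$ with $J_{vy}\ge1/2$. The mean of $u_y$ given its neighbours is increasing. Its derivative in $u_v$ is the conditional covariance of $u_y$ and $\partial_{u_v}\ln w_{vy}$. By Eq. (4) this is at least a constant times the conditional variance of $u_y$, hence at least $c$. Thus $\delta'u_y\ge c\,\delta'u_v$.

Every $v\in\Gamma$ is joined to $-e_1$ by an occupied path of bounded length along the rim of $Q$. Therefore $\delta'u_{-e_1}\ge c\,\delta'u_v$.

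Finally, the mean of $q_{b_0}$ given $u_{-e_1}$ has derivative at least $c$. Indeed, the derivative is the conditional mean of $u_0\,dq_{b_0}/dy$ plus a nonnegative covariance. Hence $\delta'q_{b_0}\ge c\,\delta'u_{-e_1}$. ∎

The ratio of the $+$ and $-$ weights is increasing, so the lemma applies to them. Put $d(\ell)=[\langle u_0\rangle^+_{\Lambda_\ell}-\langle u_0\rangle^-_{\Lambda_\ell}]$. We integrate over $s$ and note that the pattern defining $\eta'$ has positive probability. Together with Eq. (5) this gives

$$
d(\ell)\le Ca(\ell),\qquad m(\ell)\le Cd(\ell-2).\tag{8}
$$

**Surface free energy.** We next show that

$$
V(n)\le C_1\,n\,a(n-2).\tag{9}
$$

Let $\eta$ and $\tilde\eta$ differ only in $\Lambda_n$, and let $S$ be the rim of $\Lambda_{2n}$. Let $\phi(u_S)$ be the logarithm of the ratio of the partition functions inside $S$ for $\eta$ and $\tilde\eta$. Then $|\partial_v\phi|\le C$, uniformly in $n$.

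Write $\nu^\pm_\eta$ for the laws of $u_S$ in $\Lambda_{3n}$. Jensen's inequality, applied to each term, gives

$$
\beta\big(G(\eta)-G(\tilde\eta)\big)=-\ln\nu^+_\eta(e^{-\phi})-\ln\nu^-_{\tilde\eta}(e^{\phi})\le\nu^+_\eta(\phi)-\nu^-_{\tilde\eta}(\phi).
$$

Both laws on the right are dominated by the law of the annulus $\Lambda_{3n}\setminus\Lambda_{n+1}$ with $u=1$ on both boundaries. In all three laws, the mean of $u_v$ lies between its $\pm$ values in $\Lambda_{n-2}(v)$. By Eq. (5) the right side is at most

$$
C\sum_{v\in S}\Big(\langle u_v\rangle^+_{\Lambda_{n-2}(v)}-\langle u_v\rangle^-_{\Lambda_{n-2}(v)}\Big).
$$

This does not depend on $\eta$ in $\Lambda_n$. Averaging and using Eq. (8) proves Eq. (9).

**Power-law decay.** Fix $R>108\,C_1$, and suppose that $\ell^\alpha a(\ell)$ is unbounded for some $0<\alpha\le1/2$. Then there are arbitrarily large $\ell$ with

$$
a(\ell)\ge\ell^{-\alpha},\qquad a(r)\le(\ell/r)^\alpha a(\ell)\quad(3\le r\le\ell).
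$$

Put $n=\lfloor\ell/5\rfloor$. The sum $M^{-2}\sum\ell/r_{ij}$ over the pairs in Eq. (7) is bounded by an absolute constant $C_0$. By concavity,

$$
[A^2]/[A]^2\le C_0^{2\alpha}+o(1).
$$

If $\alpha$ is so small that $C_0^{2\alpha}<1+\vartheta(R)$, then Lemma 2 applies for large $\ell$. With Eq. (9) it yields

$$
R\,a(\ell)\le36\,C_1a(n-2)\le108\,C_1a(\ell),
$$

a contradiction. For such $\alpha$ we thus have $a(\ell)\le C\ell^{-\alpha}$. Equation (8), and Eq. (6) with $\ell=\lfloor\sqrt L\rfloor$, give the first two bounds of Theorem 1.

**Susceptibility.** We use annealed boundary conditions, which changes $[\chi]$ by at most $CL^3(1-p)^L$. The conditional mean of $Y$ given $u$ has bounded derivatives. Adding it to, or subtracting it from, $C\sum_vu_v$ gives an increasing function, so FKG implies

$$
\mathrm{Var}\,Y\le2N+C\sum_{v,w}\mathrm{Cov}(u_v,u_w).
$$

Let $|v-w|\ge8$. Apply Lemma 4 around $v$ with the factor $e^{hu_w}$, and then around $w$ with the factor $e^{hq_{b_v}}$, letting $h\downarrow0$ each time. This gives

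$$
\mathrm{Cov}(u_v,u_w)\le C\,\mathrm{Cov}(q_{b_v},q_{b_w}).
$$

The right side is evaluated with both probe patterns in place and any probe couplings $s,s'\in[1/2,1]$. The covariance there equals $T^2\partial_s\partial_{s'}\ln Z$. Integrating over $s,s'$ and averaging, we find

$$
[\mathrm{Cov}(u_v,u_w)]\le C[\pi_v\pi_w\nabla_v\nabla_w\ln Z].
$$

Lemma 3 now gives $[\chi]\le CL$, which completes the proof of Theorem 1. ∎

## IV. The quantum compass model in 2D

**Theorem 2.** *For spin 1/2, $0<p<1$ and every $T_0<\infty$,*

$$
\lim_{\ell\to\infty}\ \sup_{0\le T\le T_0}m(\ell)=0,\qquad\lim_{L\to\infty}\ \sup_{0\le T\le T_0}[\langle D^2\rangle]=0 .
$$

*For every $T>0$ and all large $L$,*

$$
[\chi]\le L\exp\big(C\sqrt{\ln L}\,\ln\ln L\big).
$$

The quantum model has no Markov field to replace $u$. Instead we pass information from bond to bond through the equation of motion. Call two present bonds *linked* if they are perpendicular and share a site, that is, if their operators anticommute.

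**Lemma 5.** *Let $T\le T_0$, and let $J\succeq J'$ agree on $b$ and on all bonds linked to $b$. Put $\delta_f=\langle\varepsilon_f\rangle-\langle\varepsilon_f\rangle'$ and $\kappa=\min\{1,(1+\beta)\|J-J'\|_1\}$. If $c$ is linked to $b$ and $J_b,J_c\ge1/2$, then for every integer $k\ge1$*

$$
\delta_c\le Ck^2\big(\delta_b+\kappa\,2^{-k}\big),\tag{10}
$$

*where $C$ depends only on $T_0$.*

*Proof.* By symmetry take $b$ horizontal, and use the notation of (Q3). Expand $g(t)=\sum_jg_jt^j$ in nested commutators.

A product of $j$ bond operators anticommutes with at most $4j$ bond operators. The $j$-fold commutator of $\mathcal H$ with $B_b$ is therefore a sum of at most $4^jj!$ terms. Each is $\pm2^j$ times a product of $j$ couplings and a Pauli string. The derivative of the mean of a Pauli string with respect to one coupling is at most $2\beta$ in modulus. It follows that

$$
|g_j|\le8^j,\qquad|g_j-g_j'|\le8^j\min\{2,(j+2\beta)\|J-J'\|_1\}.\tag{11}
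$$

Moreover $g_0=1$ and $g_1=2\sum_fJ_f\langle\varepsilon_f\rangle$, summed over the bonds linked to $b$. By (Q1), $g_1-g_1'\ge\delta_c$.

Let $t_0=\min(1/T_0,1/32)$. Equation (11) gives $g(t)\ge2/3$ on $[0,t_0]$. By (Q2),

$$
\frac{\partial x}{\partial J_b}=\int_0^\beta\big(g(t)-x^2\big)dt\ge\frac{t_0}4\qquad\text{as long as }x\le\tfrac12 .
$$

The same holds for the primed system, so $x'\ge t_0/8$. Now (Q3) implies $x'|g-g'|\le2\delta_b$, and hence $|g-g'|\le16\,\delta_b/t_0$.

By Eq. (11), the Taylor polynomial $P$ of $g-g'$ of degree $k$ satisfies $|P|\le C(\delta_b+\kappa2^{-k})$ on $[0,t_0]$. The Markov brothers' inequality states that $|P'(0)|\le2k^2t_0^{-1}\max_{[0,t_0]}|P|$. Since $P'(0)=g_1-g_1'\ge\delta_c$, this proves Eq. (10). ∎

**The probes lose the boundary condition.** The $\pm$ Hamiltonians differ only on boundary bonds. Hence $|G_{\Lambda_{3n}}|\le4(6n+1)$ and $V(n)\le56n$, at every temperature.

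Fix $\theta>0$ and a large integer $H$, and suppose that $a\big((5H)^{H+1}\big)\ge\theta$. Since $a$ is monotone with values in $[0,1]$, one of the scales $n=H(5H)^j$, $1\le j\le H$, satisfies

$$
a(n/H)-a(5n)\le1/H .
$$

The fraction of pairs with $r_{ij}<n/H$ is $O(H^{-2})$. Equation (7) then gives $\mathrm{Var}\,A\le C[A]^2/(H\theta^2)$ with $C$ absolute.

Take $R=2017/\theta$. For $H$ large in terms of $\theta$ and $p$, Lemma 2 gives $R\theta\le36\cdot56=2016$, which is false. Therefore

$$
\sup_{T>0}a(\ell)\to0 .\tag{12}
$$

**Every infinite cluster meets many probes.** Fix $b=(0,e_1)$, and let $\mathcal C$ be the set of bonds joined to $b$ by linked paths. If $\mathcal C\subset\Lambda_r$, then $\mathcal C$ commutes with all other present bonds. The state factorizes, and $\Delta_b(\Lambda_\ell)=0$ for $\ell\ge r+2$.

Call a probe $i$ *attached* if $\mathcal C$ contains a vertical bond at the other end of $b_i$. We claim that an infinite $\mathcal C$ almost surely has infinitely many attached probes.

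If $\mathcal C$ is infinite, then for each $n$ some linked path from $b$ inside $\Lambda_n$ ends in a bond perpendicular to a lattice edge leaving $\Lambda_n$. This event depends only on $\eta$ in $\Lambda_n$. Place the common site at $(0,0)$. Up to reflections there are two cases.

* If the edge points along $e_1$, occupy $(1,0),(1,1)$ and vacate $(3,0),(2,\pm1)$. Then $(2,0)$ is an attached probe.
* If it points along $e_2$, occupy $(0,1),(1,1),(0,2),(1,2)$ and vacate $(2,1),(2,3),(3,2)$. Then $(2,2)$ is an attached probe.

These patterns involve only sites outside $\Lambda_n$, so their conditional probability is at least $(p(1-p))^4$. The conditional Borel–Cantelli lemma along $n\in5\mathbb N$ proves the claim.

Let $\mathcal L$ be one of the nine cosets of $3\mathbb Z^2$, with its sites in $\Lambda_3$ removed. Let $\mathcal P_{\mathcal L}(r)$ be the set of probes in $\mathcal L\cap\Lambda_r$ that are attached by a path inside $\Lambda_r$ using no bond $b_i$ with $i\in\mathcal L$. This set does not depend on the occupations of the probes in $\mathcal L$.

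A path through $b_i$ can use the parallel bond $(i\mp2e_1,i\mp e_1)$ instead. So $\mathcal P_{\mathcal L}(r)$ increases to the set of all attached probes in $\mathcal L$. For every integer $K$ we can thus choose $r=r(K,p)$ with the following property: except with probability $1/K$, either $\mathcal C\subset\Lambda_r$, or $|\mathcal P_{\mathcal L}(r)|\ge K$ for some $\mathcal L$.

**From the probes to all bonds.** Let $i\in\mathcal P_{\mathcal L}(r)$ and $\ell\ge r+4$. There is an $s\in[1/2,1]$ with $\Delta_{b_i}(s)\le2a_i$. Apply Lemma 5 repeatedly along a linked path from $b_i$ to $b$, optimizing over $k$ at each step. This gives

$$
\Delta_b(s)\le\omega_r(a_i),
$$

where $\omega_r\le1$ is nondecreasing and $\omega_r(y)\to0$ as $y\to0$. The function $\omega_r$ depends on neither $\ell$ nor $T\le T_0$.

The means $f^\pm=\langle\varepsilon_b\rangle^\pm_{\Lambda_\ell}$ increase with $s$. For either value of $\eta_i$ it follows that

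$$
\Delta_b\le\omega_r(a_i)+\nabla_if^++\nabla_if^- .\tag{13}
$$

Condition on everything except the occupations of the probes in $\mathcal L$, and average Eq. (13) over $K$ members of $\mathcal P_{\mathcal L}(r)$. Bessel's inequality for the orthonormal functions $(\eta_i-1+p)/\sqrt{p(1-p)}$ bounds the average conditional mean of $\nabla_if^\pm$ by $(Kp(1-p))^{-1/2}$. Summing over the nine cosets,

$$
m(\ell)\le\frac1K+\frac{18}{\sqrt{Kp(1-p)}}+9\sum_{i\in\Lambda_r}\big[\omega_r\big(a_i(\Lambda_\ell)\big)\big].
$$

By Eq. (12) the last sum tends to zero as $\ell\to\infty$, uniformly in $0<T\le T_0$. Letting $K\to\infty$ and using Eq. (6) proves the first two statements of Theorem 2. The case $T=0$ is included because it is a finite-volume limit.

**Susceptibility.** Fix $T>0$. We have $\chi=(T/N)\sum_{b,c}J_bJ_cK_{bc}$, with $0\le K_{bc}=K_{cb}\le2\beta$. Apply Lemma 5 to an infinitesimal change of the coupling on a distant bond $f$. For linked bonds $b,c$ with couplings at least $1/2$ this gives

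$$
K_{cf}\le Ck^2\big(K_{bf}+2^{-k}\big).\tag{14}
$$

Put $r=\lceil C\sqrt{\ln L}\rceil$ and $k=\lceil(\ln L)^2\rceil$. Consider present bonds $b,c$ at distance greater than $10r$. Let $v$ be an endpoint of $b$.

Look in $v+[5,r]\times[-r,r]$ for a site $i$ such that $i$, $i+e_1$ and $i\pm e_2$ are all vacant. Such a site fails to exist with probability at most $e^{-cr^2}$. This is at most $L^{-2}$ if the constant in $r$ is large. Find a site $j$ near $c$ in the same way.

For fixed $i$, occupy a fixed chain of $O(r)$ adjacent plaquettes lying to the left of the column of $i$. The chain starts at a plaquette containing $b$ and ends at one containing $i-2e_1$ and $i-e_1$. Then $i$ is a probe. Give $b_i$ a coupling $s\in[1/2,1]$, so that $b_i$ is joined to $b$ by a linked path of length $O(r)$. Do the same for $c$ and $j$, with coupling $s'$.

These changes only increase couplings, and they affect $O(r)$ of them. They change $Z$ by a factor of at most $e^{Cr}$. By (Q2), the original $K_{bc}$ is at most $e^{Cr}$ times the new one. Iterating Eq. (14) along both paths gives

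$$
K_{bc}\le(Ck^2)^{Cr}\big(K_{b_ib_j}(s,s')+2^{-k}\big),
$$

where the right side refers to the modified environment.

Now integrate over $s,s'$, using $\int_0^1\!\int_0^1K_{b_ib_j}\,ds\,ds'=T\,\nabla_i\nabla_j\ln Z$. The prescribed chains are occupied with probability at least $(1-p)^{Cr}$. Averaging over the disorder therefore yields

$$
[J_bJ_cK_{bc}]\le CL^{-2}+(Ck^2)^{Cr}\sum_{i,j}\Big([\pi_i\pi_j\nabla_i\nabla_j\ln Z]+2^{-k}\Big),
$$

with $O(r^2)$ choices for each of $i$ and $j$.

Sum over $c$ and apply Lemma 3. Bonds within distance $10r$ of $b$ contribute $O(r^2)$, and $N2^{-k}\le1$ for large $L$. Since $(Ck^2)^{Cr}=\exp O(\sqrt{\ln L}\,\ln\ln L)$, the last statement of Theorem 2 follows. ∎

## V. Summary and Conclusions

Table I lists what has been proved for every vacancy concentration $0<p<1$.

**Table I.** Bounds for the diluted compass model.

| | Boundary influence $m(\ell)$ | $[\langle D^2\rangle]$ | $[\chi]$ for $T>0$ | $T_c$ |
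|---|---|---|---|---|
| Classical, $T>0$ | $O(\ell^{-\alpha})$ | $O(L^{-\alpha/2})$ | $O(L)$ | 0 |
| Spin 1/2, $0\le T\le T_0$ | $\to0$ uniformly | $\to0$ uniformly | $\le L^{1+o(1)}$ | 0 |

These results extend the determination of $T_c$ in Ref. [3] to all nonzero dilutions and confirm the conjecture of Ref. [8]. The ordering temperatures reported for diluted lattices in Ref. [7] can only be finite-size crossovers. Quantum fluctuations do not protect the order, even in the ground state.

The susceptibility bounds hold uniformly on compact intervals of positive temperature. They therefore apply to the peak of $[\chi]$ on such an interval, and exclude the value $\gamma/\nu=7/4$ found for the clean model. For classical spins, where the clean system is known to order, $T_c(p)$ is discontinuous at $p=0$.

We have not improved the numerical values of $T_c$ at $p=0$, and we have not proved that the clean spin-1/2 model orders. Our constants deteriorate as $p\to0$, so the theorems are compatible with apparent order on lattices of the sizes that can be simulated. Exponential decay, which is known for the random-field Ising model [20], is not established here, and weaker singularities without long-range order are not excluded.

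## References

1. K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. **25**, 231 (1982).
2. A. Mishra, M. Ma, F.-C. Zhang, S. Guertler, L.-H. Tang, and S. Wan, Phys. Rev. Lett. **93**, 207201 (2004).
3. S. Wenzel and W. Janke, Phys. Rev. B **78**, 064402 (2008); arXiv:0804.2972.
4. S. Wenzel, W. Janke, and A. M. Läuchli, Phys. Rev. E **81**, 066702 (2010); arXiv:1002.3508.
5. P. Czarnik, J. Dziarmaga, and A. M. Oleś, Phys. Rev. B **93**, 184410 (2016).
6. M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).
7. T. Tanaka and S. Ishihara, Phys. Rev. Lett. **98**, 256402 (2007).
8. S. Wenzel and W. Janke, Phys. Rev. B **80**, 054403 (2009); arXiv:0810.2378.
9. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
10. S. S. Kunwar, A. Sen, T. Vojta, and R. Narayanan, arXiv:1803.05597; M. M. J. Miranda *et al.*, arXiv:2103.13916.
11. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
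12. M. Aizenman, R. L. Greenblatt, and J. L. Lebowitz, J. Math. Phys. **53**, 023301 (2012).
13. I. Ayuso Ventura, L. Chiarini, T. Helmuth, and E. Powell, arXiv:2601.05798.
14. M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019); arXiv:1808.08351.
15. M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).
16. C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); C. J. Preston, *ibid.* **36**, 233 (1974).
17. L. Chayes, Commun. Math. Phys. **197**, 623 (1998).
18. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. Benassi, B. Lees, and D. Ueltschi, J. Stat. Phys. **164**, 1157 (2016); arXiv:1510.03215.
19. J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).
20. J. Ding and J. Xia, Invent. Math. **224**, 999 (2021); M. Aizenman, M. Harel, and R. Peled, J. Stat. Phys. **180**, 304 (2020).
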